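# An optimal slope gap for extensions of tangent sheaves on log Fano pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a log Fano pair of dimension $n$, and let $\mathscr E$ be the canonical extension of its orbifold tangent sheaf. Tian and C. Li showed, in the smooth and log smooth cases, that K-semistability makes $\mathscr E$ slope semistable. We prove two refinements.

1. For every $n$ and every rational value of the stability threshold $\delta$, we find the optimal upper bound for the slopes of proper orbifold subsheaves of $\mathscr E$. When $\delta>1$, it is $\max\{1-\frac{\delta-1}{n},\,1-\frac1{n^2}\}\,\mu(\mathscr E)$.
2. For K-semistable pairs with standard coefficients, we describe the subsheaves of slope $\mu(\mathscr E)$. In particular, $\mathbb P^n$ is the only K-semistable Fano manifold whose canonical extension is not stable.

## 1. Introduction

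A Kähler–Einstein metric on a Fano manifold is a Hermitian–Einstein metric on its tangent bundle. Tian [Tia92] found that it also induces one on the extension of the tangent bundle by $\mathcal O_X$ with class $c_1(X)$. C. Li carried the resulting semistability over to pairs.

A *log Fano pair* is a complex projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\mathbb Q$-divisor, such that $L=-(K_X+\Delta)$ is ample. Its *canonical extension* $\mathscr E$ is the extension of the orbifold tangent sheaf by $\mathcal O_X$ with class $c_1(L)$. Slopes are taken with respect to $L$.

**Theorem 1.1** ([Li21, Theorem 1.3]). *If $(X,\Delta)$ is log smooth and K-semistable, then its orbifold tangent sheaf and $\mathscr E$ are slope semistable.*

For singular $X$ and $\Delta=0$, Druel–Guenancia–Păun [DGP24] proved semistability, and also polystability in the Kähler–Einstein case. Dailly [Dai26] extended the polystability to standard coefficients $1-1/m$. Slope estimates for general pairs appear in [XZ26a] and Guenancia's appendix to it, and the K-unstable case is studied in [HI26]. Recently Papazachariou [Pap26] proved semistability algebraically for $\Delta=0$. Xu–Zhuang [XZ26b] proved algebraically that $T_X$ is polystable whenever $X$ is K-semistable, as did Brivio–Papazachariou (see [Pap26, Remark 1.7]).

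We ask how much more stable $\mathscr E$ becomes when the pair is K-stable. Recall the threshold $\delta(X,\Delta)=\inf_v A_{X,\Delta}(v)/S_L(v)$, where $v$ runs over divisorial valuations, $A$ is the log discrepancy and $S_L$ is the expected vanishing order. The pair is K-semistable if and only if $\delta\ge1$, and K-stable if and only if $\delta>1$ [BJ20, LXZ22, Xu25].

**Theorem 1.2.** *Let $(X,\Delta)$ be a log Fano pair of dimension $n$, and let $\delta=\delta(X,\Delta)$. Every orbifold subsheaf $\mathscr F\subset\mathscr E$ with $1\le\operatorname{rk}\mathscr F\le n$ satisfies $\mu(\mathscr F)\le c_n(\delta)\,\mu(\mathscr E)$, where*
$$
c_n(\delta)=\begin{cases}1+n(1-\delta),&\delta\le1,\\[2pt] 1-\dfrac{\delta-1}{n},&1\le\delta\le1+\frac1n,\\[4pt] 1-\dfrac1{n^2},&\delta\ge1+\frac1n.\end{cases}
$$
*For every $n\ge1$ and every rational $\delta>0$, equality is attained on a log smooth pair with threshold $\delta$.*

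The new part is the range $\delta>1$, where we know of no earlier quantitative bound. Estimates for $\delta\le1$ go back to [Tia92], and we claim no novelty for them. At $\delta=1$ we can describe the equality case.

**Theorem 1.3.** *Let $(X,\Delta)$ be K-semistable with standard coefficients, possibly $\Delta=0$. Let $Y$ be the affine cone over $X$ for a sufficiently divisible multiple of $L$. Suppose that $0\ne\mathscr F\subsetneq\mathscr E$ is saturated and $\mu(\mathscr F)=\mu(\mathscr E)$.*

*Then there are a quasi-étale Galois cover $\widetilde Y\to Y$ and a flat $\mathbb C^*$-equivariant morphism $f:\widetilde Y\to Z_1$ to a normal cone, with normal irreducible fibres, such that $\mathscr F$ is given by $\ker df$. Moreover, $\widetilde Y$ degenerates to $Z_1\times f^{-1}(0)$.*

**Corollary 1.4.** *Let $(X,\Delta)$ be log smooth and K-semistable with standard coefficients. Then $\mathscr E$ fails to be stable if and only if $L\sim_{\mathbb Q}(n+1)A_{X,\Delta}(D)\,D$ for some prime divisor $D\subset X$. In particular, the canonical extension of a K-semistable Fano manifold $X\not\cong\mathbb P^n$ is stable.*

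The restriction on the coefficients enters only through [Dai26]. We have not removed it. The proof of Theorem 1.2 uses no Kähler–Einstein metrics.

Our starting point is the strategy of [XZ26b, Pap26]. A subsheaf of large slope is a foliation, and Harder–Narasimhan filtrations along it filter the section ring. One bounds this filtration on one side by weak positivity for a universal divisor, and on the other by counting products of sections.

To detect $\delta>1$, we work on the cone and strengthen both bounds. The first gains a term involving an endpoint of the limit measure (Proposition 3.1). The second becomes a family of moment inequalities (Proposition 3.2), which extends the harmonic mean bound of [XZ26b]. A variance estimate then plays the two against each other.

Section 2 constructs the filtration, and Section 3 proves the two bounds. Section 4 proves Theorem 1.2. Section 5 proves Theorem 1.3 and Corollary 1.4.

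## 2. Orbifold subsheaves and leafwise jets

### 2.1. General constructions

Put $N=n+1$. Choose $l$ such that $\mathcal O(1)=\mathcal O_X(lL)$ is very ample and $R=\bigoplus_jH^0(X,\mathcal O(j))$ is generated in degree one. Let $Y=\operatorname{Spec}R$, with Euler field $\xi$. We normalize degrees by
$$\deg D=\frac{D\cdot\mathcal O(1)^{n-1}}{\mathcal O(1)^n}.$$
Homogeneous rational functions on $Y$ of degree $j$ are rational sections of $\mathcal O(j)$. The sheaf $\mathcal O_Y(l(K_Y+\Delta_Y))$ has a generator $\Omega$ of degree one.

Let $E$ be the reflexive sheaf on $X$ of $\mathbb C^*$-invariant vector fields on $Y\setminus\{0\}$. It is the extension of $T_X$ by $\mathcal O_X\xi$ with class $c_1(\mathcal O(1))$. Rescaling the class does not change the sheaf. On a Galois cover adapted to $\Delta$, the sheaf $\mathscr E$ sits inside the pullback of $E$. Along a component $\{z=0\}$ of $\Delta$ with coefficient $c$, it consists of the fields whose normal component is divisible by $z^c$ (see [Li21, §2]).

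Orbifold subsheaves are Galois invariant. The saturated ones therefore correspond to saturated subsheaves $F\subset E$. Call a prime divisor *invariant* if $F$ is generically tangent to it, and write $\Delta=\Delta^{\rm inv}+\Delta^{\rm hor}$ accordingly. The orbifold degree is
$$\deg_\Delta F=\deg F-\deg\Delta^{\rm hor}.$$
In particular $\deg_\Delta E=1/l$. Slopes without the subscript $\Delta$ are ordinary slopes on $X$.

Galois invariance matters in Theorem 1.2. The orbifold $\mathbb P^1$ of type $(2,3,5)$ has $\delta=12$, but $\mathscr E$ becomes $\mathcal O_{\mathbb P^1}(1)^{\oplus2}$ on its universal cover.

We recall the usual integrability criterion (compare [CP19]).

**Lemma 2.1.** *If $2\mu_{\Delta,\min}(F)>\mu_{\Delta,\max}(E/F)$, then $F$ is closed under the Lie bracket, so it is a foliation on $Y$.*

*Proof.* The bracket induces a map $\bigwedge^2\mathscr F\to\mathscr E/\mathscr F$ that is regular in codimension one. Indeed, along an invariant divisor brackets remain tangent to the divisor. Along any other divisor, $\mathscr E/\mathscr F$ is the pullback of $E/F$. The map vanishes by the slope assumption. ∎

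### 2.2. The filtration of the section ring

Until the end of Section 3, $F$ is a foliation of rank $r$, with $1\le r\le n$ and $\mu_0=\mu_{\min}(F)>0$. We put $s=N-r$.

Let $\mathbb M$ be the graded ring spanned by the homogeneous rational functions on $Y$. Let $\mathbb K\subset\mathbb M$ be the subring killed by $F$. Nonzero homogeneous elements of $\mathbb K$ are invertible, so graded $\mathbb K$-modules are free.

Let $X^\circ\subset X_{\rm reg}$ be the locus where $F$ is a subbundle. Its complement in $X$ has codimension at least two. Let $Y^\circ\to X^\circ$ be the corresponding $\mathbb C^*$-bundle.

The $k$-jets of functions along the leaves descend to a bundle of algebras $J^k$ on $X^\circ$. Its graded pieces are $\operatorname{Sym}^iF^*$ for $0\le i\le k$. Put $J=\varprojlim J^k$. Taylor expansion sends $u\in\mathbb M_j$ to a compatible family $\mathrm j(u)$ of rational sections of the $J^k(j)$. Let $J^k_\lambda\subset J^k$ be the largest subsheaf with $\mu_{\min}\ge-\lambda$. Define graded $\mathbb K$-modules
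$$V_\lambda=\bigoplus_j\{u\in\mathbb M_j:\ \mathrm j(u)\text{ lies generically in }J^k_\lambda(j)\text{ for all }k\}.$$

The growth argument in the next lemma is that of Bost and Bogomolov–McQuillan [Bos01, BM16].

**Lemma 2.2.**

1. *For $k\gg0$, the $J^k_\lambda$ stabilize to a coherent subsheaf $J_\lambda\subset J$. Its rank is $O(\lambda^r)$, and $J_\lambda J_{\lambda'}\subset J_{\lambda+\lambda'}$.*
2. *Finitely many $\mathbb K$-independent homogeneous elements of $\mathbb M/V_\lambda$ have generically independent images in $J^k/J^k_\lambda$ for $k\gg0$.*
3. *$\mathbb K$ has transcendence degree $s$. In particular, the leaves are algebraic.*

*Proof.* (1) Let $r_i$ be the rank of the graded piece of $J^k_\lambda$ inside $\operatorname{Sym}^iF^*$. Then
$$-\lambda\sum r_i\le\deg J^k_\lambda\le-\mu_0\sum ir_i.$$
So at least half of the rank occurs for $i\le2\lambda/\mu_0$. The rank is therefore $O(\lambda^r)$, uniformly in $k$. The same inequality now bounds the indices $i$ with $r_i\neq0$.

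Hence $J^{k+1}_\lambda\to J^k_\lambda$ is injective for large $k$. The ranks stabilize. So do the degrees, since they are discrete, nonincreasing and bounded below. The sheaves are reflexive, so the maps are eventually isomorphisms. Multiplicativity follows from additivity of $\mu_{\min}$ under tensor products.

(2) The leafwise Grothendieck connection $\nabla:J^{k+1}\to F^*\otimes J^k$ kills every $\mathrm j(u)$. The induced linear map $J^{k+1}_\lambda\to F^*\otimes(J^k/J^k_\lambda)$ vanishes by slopes.

The spaces of relations decrease with $k$, so they stabilize. If the limit is nonzero, take a shortest relation $\sum c_i\,\mathrm j(u_i)\in J_\lambda$, with $c_i\in\mathbb M$ homogeneous and $c_1=1$. Applying $\nabla$ gives shorter relations, so $F$ kills all the $c_i$. Then $\sum c_iu_i\in V_\lambda$ is a relation over $\mathbb K$, a contradiction.

(3) A section $u\in R_j$ gives maps $\mathcal O(-j)\to J^k$, so $R_j\subset V_j$. Also $V_\lambda=0$ for $\lambda<0$. By (1) and (2), $\dim_{\mathbb K}\mathbb KR_{\le j}=O(j^r)$. Thus $\operatorname{trdeg}\mathbb K\ge s$, and the reverse inequality is clear. ∎

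For $0\neq u\in R_j$, put $h(u)=\min\{\lambda:u\in V_\lambda\}$. Then $0\le h(u)\le j$ and $h(uu')\le h(u)+h(u')$.

We apply [BC11] (see also [BHJ17, Theorem 5.3]) to the multiplicative filtration $j-h$. The distribution of $h/j$ on a compatible basis of $R_j$ converges to the law of a random variable $\theta\in[0,1]$. Moreover,
$$t\mapsto\mathbf P(\theta\le t)^{1/n}\ \text{ is concave where it is positive.}\tag{2.1}$$
Let $\gamma$ be independent of $\theta$, with density $x^ne^{-x}/n!$ on $(0,\infty)$. Put
$$m=\mathbf E\theta,\qquad a=\operatorname{ess\,sup}\theta,\qquad H=\theta\gamma,\qquad G=(1-\theta)\gamma.$$
Give each element $u$ of a compatible homogeneous basis of $R$ the weight $e^{-\deg u/M}$. As $M\to\infty$, the normalized distribution of $(\deg u/M,\ h(u)/M)$ tends to that of $(\gamma,H)$.

## 3. Two estimates for the filtration

### 3.1. The degree of the foliation

We use the following weak positivity theorem ([Cam04, Theorem 4.13], [Fuj17, Theorem 1.1]). Let $g:Z\to P$ be a surjection of smooth projective varieties. Let $B$ be a simple normal crossing divisor with coefficients in $[0,1]$ and $kB$ integral. Then $\mathcal N=g_*\mathcal O(k(K_{Z/P}+B))$ is weakly positive. This means that, for $\mathcal A$ ample and $p>0$, the reflexive sheaf $\operatorname{Sym}^{[pq]}\mathcal N\otimes\mathcal A^q$ is generically generated for some $q>0$.

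For $u=1$, the next result is a cone version of [XZ26b, Theorem 1.3(2)] and [Pap26, Theorem 1.3].

**Proposition 3.1.** *Let $d\in R_j$ and $u\in R_{j-k}$ be nonzero, with $k>0$. If $(X,\Delta+\frac1{kl}\operatorname{div}d)$ is log canonical, then*
$$kl\deg_\Delta F\le h(d)-h(u).$$

*Proof.* Put $\lambda=h(d)$.

**Step 1: the family of leaves.** Let $\Gamma\to X^\circ$ be the normalized relative spectrum of the subalgebra of $J$ generated by $J_{\max(\lambda,1)}$. By Lemma 2.2(1), it has relative dimension at most $r$. Since $J$ is normal, we have $\mathcal O_\Gamma\subset J$, and $J\to\mathcal O$ defines a zero section of $\Gamma$.

The jets of $R_1$ contain coordinates on the leaves. So each completed local ring of $\Gamma$ along the zero section surjects onto the corresponding completion of $J$. It is a domain of dimension at most $n+r$, so this surjection is an isomorphism. Thus $\Gamma$ is smooth over $X^\circ$ near the zero section, with completion $J$. Taylor expansion defines a map $\Gamma\times_{X^\circ}Y^\circ\to Y$. Near the zero section, it maps the fibres étale to the leaves.

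Choose a homogeneous transcendence basis $z_1,\dots,z_s$ of $\mathbb K$. Put $\omega=\Omega/(dz_1\wedge\dots\wedge dz_s)^l$. This is a rational section of $(\det F^*)^l(b)$ for some $b$. Its divisor is $\Lambda-l\Delta^{\rm hor}$, where all components of $\Lambda$ are invariant. Taking degrees gives
$$\deg\Lambda-b=-l\deg_\Delta F.\tag{3.1}$$

Let $\omega_\Gamma$ be the pullback of $\omega$, a relative pluricanonical form twisted by $\mathcal O(b)$. An invariant divisor is a union of leaves. So near the zero section, $\operatorname{div}\omega_\Gamma$ is the pullback of $\Lambda$ from $X^\circ$ minus an effective divisor.

**Step 2: a log canonical boundary.** Shrink $X^\circ$ in codimension two so that $J_\lambda$ is locally free. Let $\pi:P\to X^\circ$ be its bundle of lines. Let $\mathbf d$ be the tautological section of $\mathcal O_P(1)$ on $\Gamma_P=\Gamma\times_{X^\circ}P$. On the generic fibre of $\Gamma_P\to P$, consider the $kl$-canonical form
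$$\eta=\mathrm j(u)\,\omega_\Gamma^k/\mathbf d.$$
We claim that $\eta$ has logarithmic poles, that is, poles of order at most $kl$ on every smooth model.

The form $u\Omega^k/d$ on $Y$ has degree zero. Birationally, it is the product of $(dt/t)^{kl}$ and a form on $X$ with divisor $\operatorname{div}u-\operatorname{div}d-kl\Delta$. By hypothesis, it has logarithmic poles. This property passes to the induced form on a general leaf, and then to generically finite covers. So the claim holds with $\mathrm j(d)$ in place of $\mathbf d$.

Now resolve both the linear system $J_\lambda$ and the divisor of $\mathrm j(u)\omega_\Gamma^k$. The divisor of $\mathbf d$ is the fixed part, which is at most $\operatorname{div}\mathrm j(d)$, plus a smooth transverse divisor. This proves the claim.

Choose a smooth projective compactification $\bar P$ of $P$. Choose a log resolution $g:Z\to\bar P$ of a compactification of $\Gamma_P$ and of $\operatorname{div}\eta$. Let $klB$ be the closure of the polar divisor of $\eta$ on the generic fibre. By the claim, $\mathcal N=g_*\mathcal O(kl(K_{Z/\bar P}+B))$ is weakly positive.

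**Step 3: comparison of slopes.** Multiply a local section of $\mathcal N$ by $\mathbf d/\omega_\Gamma^k$ and expand along the zero section. Since $\mathrm j(u)$ is regular, the poles along $B$ cancel there. By Step 1, the remaining poles are bounded by $k\Lambda$. We obtain maps
$$\mathcal N|_P\to\pi^*(J^i\otimes\mathcal M)\otimes\mathcal O_P(1),\qquad\mathcal M=\mathcal O(k\Lambda)(-kb),$$
which generically send $\eta$ to $\mathrm j(u)$. By (3.1), $\deg\mathcal M=-kl\deg_\Delta F$.

Suppose that $h(u)>\lambda':=\lambda+\deg\mathcal M$. For some $i$, the map then stays nonzero after passing to $\mathcal Q=(J^i/J^i_{\lambda'})\otimes\mathcal M$. We have $\mu_{\max}(\mathcal Q)<-\lambda$.

Weak positivity and pushforward by $\pi$ give a constant $c$ with the following property. For every $p$, there are $q>0$ and a nonzero section on $X^\circ$ of
$$\operatorname{Sym}^{[pq]}\mathcal Q\otimes\operatorname{Sym}^{(p+c)q}J_\lambda^*\otimes\mathcal B^q,$$
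where $\mathcal B$ is a fixed line bundle. Since $\mu_{\max}(J^*_\lambda)\le\lambda$, this sheaf has negative maximal slope for large $p$. This is a contradiction. ∎

### 3.2. A family of moment inequalities

**Proposition 3.2.** *For every continuous real function $\tau$ of polynomial growth,*
$$\mathbf E[\tau(H)^2G]\ge s\,(\mathbf E\,\tau(H))^2.\tag{3.2}$$
*In particular $m\le r/N$. If $\mathbb K$ is concentrated in degree zero, then $m\le(r-1)/n$.*

*Proof.* Fix an integer $T>0$, and let $M$ be a large integer. For a graded vector space $U$, put $|U|=\sum_je^{-j/M}\dim U_j$.

A *linear system* will mean a nonzero finite-dimensional graded subspace $W\subset\mathbb K$. Let $\operatorname{top}W$ be its largest degree, and put
$$\operatorname{fix}W=\sum_D\min_{x}\operatorname{ord}_D(x)\,\deg D.$$
Here $x$ runs over the nonzero homogeneous elements of $W$, and $D$ over the prime divisors of $X$. Both quantities are additive under products of linear systems.

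**Step 1: decomposition into stable pieces.** Choose $-1\le\lambda_0<0<\lambda_1<\dots<\lambda_p=T$. Divide the event $\{\gamma\le T\}$ into cells $I=\{\lambda_i<H\le\lambda_{i+1}\}$. Put $\lambda_I=\lambda_i$ and
$$U_I=\frac{R_{\le TM}\cap V_{\lambda_{i+1}M}}{R_{\le TM}\cap V_{\lambda_iM}}\subset\mathbb M/V_{\lambda_IM}.$$
If $\mathbb K=\mathbb K_0$, also subdivide the cells by intervals for $\gamma$, and split the $U_I$ by degree accordingly. Put
$$p_I=\mathbf P(I\mid\gamma\le T)=\lim_M\frac{|U_I|}{|R_{\le TM}|},\qquad g_I=\mathbf E[\gamma\mid I]-\lambda_I.$$
Cells with $p_I=0$ will be negligible, and we omit them from all sums.

Define the *density* of a nonzero graded subspace $U\subset U_I$ to be $|U|/\dim_{\mathbb K}\mathbb KU$. Among subspaces of maximal density, choose $U$ of minimal dimension. Then $U=U_I\cap\mathbb KU$. Divide by $\mathbb KU$ and repeat. This filters $U_I$ with successive quotients, called *pieces*, of nonincreasing density. Every proper nonzero graded subspace of a piece has strictly smaller density.

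For a piece $U$, choose a homogeneous basis of $\mathbb KU$, of cardinality $\rho=\rho_U$ and total degree $e_U$. Elements of $U$ become column vectors over $\mathbb K$. Their $\rho\times\rho$ minors span a linear system $W_U$.

By Lemma 2.2(2), the filtration gives saturated subsheaves of $J^k/J^k_{\lambda_IM}$, with successive quotients $\mathcal Q_U$ of rank $\rho_U$. These subsheaves have slope at most $-\lambda_IM$. Elements of $U_j$ are regular sections of $\mathcal Q_U(j)$, so
$$\deg\mathcal Q_U+e_U+\operatorname{fix}W_U\ge0.$$
The densities $|U|/\rho_U$ are nonincreasing, so summation by parts gives
$$\sum_U\frac{|U|}{\rho_U}\,(e_U+\operatorname{fix}W_U)\ge\lambda_IM\,|U_I|.\tag{3.3}$$

**Step 2: rescaling.** Either $\mathbb K=\mathbb K_0$, or $\mathbb K=\mathbb K_0[\sigma^{\pm1}]$ with $\deg\sigma>0$. Choose a transcendence basis $z_1,\dots,z_s$ of $\mathbb K$ in degree zero, except that $z_s=\sigma$ in the second case. We may assume that the $z_i$ of degree zero vanish at a fixed general point of $X$. Elements of $\mathbb K_0$ are then meromorphic germs in these variables.

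Substitute $z_i=\varepsilon^{\beta_i}w_i$ for the variables of degree zero, where the $\beta_i>0$ are linearly independent over $\mathbb Q$. In the second case, put $w_s=\sigma$. As $\varepsilon\to0$, each nonzero homogeneous $x\in\mathbb K$, suitably scaled, tends to a monomial $w^\alpha$ locally uniformly on $(\mathbb C^*)^s$. We have $\deg x=\deg\alpha:=\sum\alpha_i\deg z_i$.

A linear system $W$ has a homogeneous basis with distinct exponents. Let $\operatorname{in}W$ be the set of these exponents, and let $\operatorname{NP}(W)$ be its convex hull. Then
$$\operatorname{diam}\operatorname{NP}(W)\le C(\operatorname{top}W-\operatorname{fix}W),\tag{3.4}$$
with $C$ independent of $W$. Indeed, for homogeneous $x,x'\in W$, the zero and polar divisors of $x/x'$ have degree at most $\operatorname{top}W-\operatorname{fix}W$. This bounds their multiplicities at our point, and it also bounds $|\deg x-\deg x'|$.

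Put $y_i=\log|w_i|^2$. Fix a probability measure $\nu$ equal to $\chi(y)^2dy$ times Haar measure on the compact torus, with $\chi$ smooth and supported in $\{|y|<1\}$. Complex derivatives are taken in the coordinates $\log w_i$.

We take $\varepsilon=\varepsilon_M\to0$ so small that the following hold for every piece $U$ at level $M$.

- All the vectors in $U$ are holomorphic on $\{|y|<4\}$.
- For any homogeneous $x_i\in W_U$, not all zero, the torus average of $\log\sum|x_i|^2$ has its subgradients on $\{|y|\le3\}$ within distance one of $\operatorname{NP}(W_U)$.

The second condition can be achieved by compactness. After normalization, any sequence of such functions with $\varepsilon\to0$ subconverges in $L^1_{\rm loc}$ to $\log\sum c_{\alpha\alpha'}w^\alpha\bar w^{\alpha'}$, with $(c_{\alpha\alpha'})$ nonzero and semipositive. The average of this limit is convex on $\mathbb R^s$ and is at most $\max_\alpha\langle\alpha,y\rangle+O(1)$. So its subgradients lie in $\operatorname{NP}(W_U)$.

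**Step 3: balanced metrics.** We use a weighted form of the balanced metrics of Wang and Donaldson [Wan05, Don09]. For a homogeneous basis $(u)$ of a piece $U$, put
$$\pi_u=\frac{e^{-\deg u/M}}{|U|},\qquad Q=\sum_u\pi_uuu^*,\qquad\varphi_U=\frac1\rho\log\det Q.$$
Give $\mathbb C^\rho$ the metric $Q^{-1}/\rho$, which is defined off an analytic set. We claim that the basis can be chosen orthonormal in $L^2(\nu)$.

Vary the basis by $(g_j)\in\prod GL(U_j)$, and consider
$$\int\varphi_U\,d\nu-\sum_j\frac{e^{-j/M}}{|U|}\log|\det g_j|^2.$$
This function is invariant under scalars and convex along the geodesics $u\mapsto e^{tb_u/2}u$. Let $U^x$ be the span of the $u$ with $b_u\ge x$. The slope of the function at infinity is
$$\int_{\mathbb R}\Big(\frac{\dim_{\mathbb K}\mathbb KU^x}{\rho}-\frac{|U^x|}{|U|}\Big)dx.$$
By Step 1, this is positive unless all the $b_u$ are equal. So a minimum exists. Its critical point equation says that the basis of each $U_j$ is orthonormal. Different degrees are orthogonal by circle invariance. This proves the claim.

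For this metric, $\sum\pi_u\langle\cdot,u\rangle u=\mathrm{id}/\rho$, so $\sum\pi_u|u|^2=1$. Let $\nabla$ be the Chern connection. Differentiating once and twice gives
$$\sum\pi_u\langle\nabla_vu,u\rangle=0,\qquad\sum\pi_u|\nabla_vu|^2=\partial\bar\partial\varphi_U(v,\bar v).\tag{3.5}$$
Differentiating $\log\det Q$ along the Euler field gives $\sum\pi_u(\deg u)|u|^2-e_U/\rho$ for the derivative of $\varphi_U$. So the torus average $\bar\varphi_U(y)$ satisfies
$$\int\deg(\nabla\bar\varphi_U)\,d\nu=\sum\pi_u\deg u-e_U/\rho.\tag{3.6}$$

Summing over the pieces of $U_I$, put
$$\Phi_{I,M}=\sum_U\frac{|U|}{M|U_I|}\bar\varphi_U,\qquad t_U=\frac{|U|}{M\rho_U|U_I|}.$$
The subgradients of $\Phi_{I,M}$ are within $1/M$ of $\sum t_U\operatorname{NP}(W_U)$. From (3.3), (3.6) and $e_U+\operatorname{top}W_U\le\rho_UTM$, we get
$$\begin{aligned}\int\deg(\nabla\Phi_{I,M})\,d\nu-\sum t_U\operatorname{fix}W_U&\le g_I+o(1),\\ \sum t_U(\operatorname{top}W_U-\operatorname{fix}W_U)&\le T+1.\end{aligned}\tag{3.7}$$
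By (3.4), the $\Phi_{I,M}$ are uniformly Lipschitz modulo affine functions. Along a subsequence they converge, modulo affine functions, to convex functions $\Phi_I$. Let $b_I$ be the density of the absolutely continuous part of the Hessian measure $\nabla^2\Phi_I$.

**Step 4: counting products.** Fix a linear system $W$ and numbers $c_\alpha>0$ for $\alpha\in\operatorname{in}W$. Put $\Psi=\log\sum c_\alpha e^{\langle\alpha,y\rangle}$. Scale a homogeneous basis $(x_\alpha)$ of $W$ so that $x_\alpha\to\sqrt{c_\alpha}\,w^\alpha$ as $M\to\infty$. Put $e_\alpha=x_\alpha/(\sum|x_{\alpha'}|^2)^{1/2}$.

For a piece $U$, let $\Pi$ be the $L^2$ projection onto $U$. For a function $f$, set
$$\mathcal H_U(f)=\sum_u\pi_u\|(1-\Pi)(fu)\|^2.$$
The Gram matrix $\mathsf G$ of the vectors $e_\alpha u$ of total degree $j$ has rank $\dim(WU)_j$. This rank is at least $2\operatorname{tr}\mathsf G-\operatorname{tr}\mathsf G^2$, because $2x-x^2\le1$. Also $\sum_{\alpha'}\|\bar e_{\alpha'}e_\alpha u\|^2=\|e_\alpha u\|^2$. Summing over $j$ with weights gives
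$$\frac{|WU|}{|U|}\ge\int\sum_\alpha e^{-\deg\alpha/M}|e_\alpha|^2d\nu+e^{-\operatorname{top}W/M}\sum_{\alpha,\alpha'}\mathcal H_U(\bar e_{\alpha'}e_\alpha).\tag{3.8}$$
The first term is $1-M^{-1}\int\deg(\nabla\Psi)\,d\nu+o(M^{-1})$.

We bound $\mathcal H_U$ by the integration by parts familiar from the van Trees inequality. Put $f_u=(1-\Pi)(fu)$, so that $\bar\partial f_u=(\bar\partial f)u$. Let $v$ be a smooth $(1,0)$-field, and put $\operatorname{div}v=\chi^{-2}\sum\partial_i(\chi^2v_i)\in L^2(\nu)$. Differentiating $\sum\pi_u\langle f_u,u\rangle$ along $\bar v$ and integrating gives
$$\int\bar v(f)\,d\nu=-\sum_u\pi_u\int\langle f_u,\nabla_vu+(\operatorname{div}v)u\rangle\,d\nu.$$
The degeneracy locus contributes nothing. Indeed, the functions $\langle u,u'\rangle$ are bounded, their gradients are locally $L^2$ by (3.5), and analytic sets have zero capacity. Cauchy–Schwarz and (3.5) now give
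$$M\mathcal H_U(f)\ge2\operatorname{Re}\int\bar v(f)\,d\nu-\frac1M\int\big(\partial\bar\partial\varphi_U(v,\bar v)+|\operatorname{div}v|^2\big)d\nu.\tag{3.9}$$
The inequality persists if $\partial\bar\partial\varphi_U$ is read as a current.

Let $f_{\alpha\alpha'}$ be the limit of $\bar e_{\alpha'}e_\alpha$. Direct computation gives
$$\bar\partial f_{\alpha\alpha'}=(\alpha'-\nabla\Psi)f_{\alpha\alpha'},\qquad\sum_{\alpha,\alpha'}(\bar\partial f_{\alpha\alpha'})(\bar\partial f_{\alpha\alpha'})^*=\nabla^2\Psi.$$
For the pieces of $U_I$, apply (3.9) with $v=B_I\,\bar\partial f_{\alpha\alpha'}$, where $B_I(y)$ is a smooth real symmetric matrix. After summing over $\alpha,\alpha'$, the coefficient of $\partial\bar\partial\varphi_U$ is torus invariant. So we may replace $\varphi_U$ by $\bar\varphi_U$.

All our filtrations are $\mathbb K$-linear, so $|WR_{\le TM}|\ge\sum_U|WU|$. For the omitted cells we use $|WU|\ge e^{-\operatorname{top}W/M}|U|$.

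For an upper bound, note that $(WR)_j$ consists of sections of a fixed rank one reflexive sheaf of degree $-\operatorname{fix}W$, twisted by $\mathcal O(j)$. Let $\mathsf P$ be the Hilbert polynomial of $R$. Riemann–Roch gives $\dim(WR)_j\le\mathsf P(j-\operatorname{fix}W)+O(j^{n-2})$. Summing over $j\le TM+\operatorname{top}W$ gives
$$\frac{|WR_{\le TM}|}{|R_{\le TM}|}\le1+\frac{-\operatorname{fix}W+\epsilon_T(\operatorname{top}W-\operatorname{fix}W)+o(1)}{M},$$
where $\epsilon_T=T^ne^{-T}/\int_0^Tx^ne^{-x}dx$.

Compare this with (3.8) and (3.9), and let $M\to\infty$. We obtain
$$\sum_Ip_I\int\operatorname{tr}\big((2B_I-B_I\,\nabla^2\Phi_I\,B_I)\nabla^2\Psi\big)\,d\nu\le\mathcal R,$$
where
$$\mathcal R=\int\deg(\nabla\Psi)\,d\nu-\operatorname{fix}W+\epsilon_T(\operatorname{top}W-\operatorname{fix}W).$$
By approximation, this holds for bounded Borel $B_I$. For $\eta>0$, take $B_I=(b_I+\eta)^{-1}$, except that $B_I=0$ on a null set carrying the singular part of $\nabla^2\Phi_I$. Since $2B_I-B_Ib_IB_I\ge B_I$, we get
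$$\sum_Ip_I\int\operatorname{tr}\big((b_I+\eta)^{-1}\nabla^2\Psi\big)\,d\nu\le\mathcal R.\tag{3.10}$$
Taking $W=\langle1,z_1,\dots,z_s\rangle$ and $\eta\to0$ shows that each $b_I$ is invertible $\nu$-almost everywhere.

**Step 5: symmetrization.** The class of functions $\Psi$ is stable under translation in $y$. So (3.10) also holds for $\Psi*\kappa$, where $\kappa$ is a mollifier.

Fix a cell $I'$ and a level $M$. Put $\Phi=\Phi_{I',M}$, and let $\Phi^*$ be its Legendre transform over $\{|y|\le2\}$. Apply the mollified inequality to
$$W=\prod_UW_U^{\lfloor kt_U\rfloor},\qquad c_\alpha=e^{-k\Phi^*(\alpha/k)},$$
and divide by $k$. The number of exponents grows polynomially in $k$. The points $\alpha/k$ approximate every point of $\sum t_U\operatorname{NP}(W_U)$. So for large $k$, the function $\Psi/k$ is uniformly within $O(1/M)$ of $\Phi$. After mollification, the same holds in $C^2$.

Now let $k\to\infty$, then $M\to\infty$, then let $\kappa$ shrink to a point, and finally let $\eta\to0$. Mollification changes the integral in (3.7) by an amount that tends to zero uniformly in $M$. This follows from the Lipschitz bound and integration by parts. Also $\nabla^2(\Phi_{I'}*\kappa)\ge b_{I'}*\kappa$, and the latter tends to $b_{I'}$ in $L^1(\nu)$. Hence
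$$\sum_Ip_I\int\operatorname{tr}(b_I^{-1}b_{I'})\,d\nu\le g_{I'}+\epsilon_T(T+1).$$

Positive definite $s\times s$ matrices satisfy $\operatorname{tr}(b^{-1}b')\operatorname{tr}(b'^{-1}b)\ge s^2$. Multiply the last inequality by $p_{I'}\tau_{I'}^2$, for any real numbers $\tau_{I'}$. Sum over $I'$ and pair the terms $(I,I')$ and $(I',I)$. This gives
$$s\Big(\sum p_I\tau_I\Big)^2\le\sum p_I\tau_I^2\big(g_I+\epsilon_T(T+1)\big).$$
Refining the cells and then letting $T\to\infty$ proves (3.2). The choice $\tau=1$ gives $N(1-m)\ge s$.

If $\mathbb K=\mathbb K_0$, then $\tau$ may also depend on $\gamma$. Let $\tau$ increase to $1/\gamma$. Since $\mathbf E[1/\gamma]=1/n$, we get $(1-m)/n\ge s/n^2$, that is, $m\le(r-1)/n$. ∎

## 4. The slope gap

### 4.1. Corank at least two

**Lemma 4.1.** *In the setting of Section 3, if $s\ge2$, then $Nm-a\le r(n-1)/n$.*

*Proof.* Put $z=n(a-m)$ and $d=r-Nm=\mathbf EG-s\ge0$. The assertion is equivalent to
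$$d\ge\frac{m-z}{n-1}.$$
We may therefore assume that $m>0$ and $z=tm$ with $0\le t<1$.

By (2.1), the function $\mathbf P(a-\theta\ge x)^{1/n}$ is concave on its support in $x\geq0$, and it equals one at $0$. Compare $\mathbf P(a-\theta\ge x)$ with $(1-x/c)_+^n$, where $c=N(a-m)$. The two functions have the same integral, and their difference can change sign only from positive to negative. It follows that $a-\theta\le c$ and $\mathbf E(a-\theta)^2\le2c^2/(N(N+1))$. Equivalently,
$$m-\theta\le z,\qquad v:=(N+1)\operatorname{Var}\theta\le z^2/n.$$
These inequalities are trivial if $c=0$.

Put $u=1-m$. Proposition 3.2 gives $u\ge2/N$. Hence
$$v\le\tfrac12t^2mu,\qquad v(u+z)\le t^2m^2/n\le t^2m^2u.$$
The first three moments of $\gamma$ are $N$, $N(N+1)$ and $N(N+1)(N+2)$. They give
$$\operatorname{Cov}(H,G)=N(mu-v)\ge Nmu(1-t^2/2)$$
and
$$\begin{aligned}D:=\mathbf E[G(H-\mathbf EH)^2]&=N\big[(N+2)u(m^2+v)-4mv-(N+1)(N+2)\mathbf E(\theta-m)^3\big]\\&\le N(N+2)\big[um^2+v(u+z)\big]\\&\le N(N+2)\,um^2(1+t^2).\end{aligned}$$

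Apply (3.2) to $\tau(H)=1-x(H-\mathbf EH)$. We get $d-2x\operatorname{Cov}(H,G)+x^2D\ge0$ for all real $x$. So $dD\ge\operatorname{Cov}(H,G)^2$, and
$$d\ge\frac{Nu}{N+2}\cdot\frac{1-t^2}{1+t^2}\ge\frac{2(1-t)}{N+2}\ge\frac{1-t}{N}\ge\frac{m-z}{n-1}.$$
The last step uses $m\le(n-1)/N$. ∎

### 4.2. Corank one

For an effective divisor $D$, write $S(D)=\int_0^\infty\operatorname{vol}(\mathcal O(1)-xD)\,dx/\mathcal O(1)^n$.

**Lemma 4.2.** *Let $\sigma$ be a nonzero rational section of $\mathcal O(e)$ with $e>0$. Then $\sum_DS(D)\deg D\ge1/N$, where $D$ runs over the components of $\operatorname{div}\sigma$.*

*Proof.* Pass to a resolution, on which exceptional divisors have degree zero. Let $\mathsf h$ be the pullback of $\mathcal O(1)$. Write $\operatorname{div}\sigma=e(B_+-B_-)$, with $B_\pm$ effective and without common components. Put $d_\pm=\deg B_\pm$, so that $d_+-d_-=1$.

If $cD\le B_\pm$, then $S(D)\ge cS(B_\pm)$. So it suffices to show that $d_+S(B_+)+d_-S(B_-)\ge1/N$.

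On the big cone, the derivative of the volume along a prime divisor is $n$ times the restricted volume [BFJ09, Corollary C]. We have
$$\mathsf h-xB_+\equiv(1-x)\mathsf h-xB_-,\qquad\mathsf h-xB_-\equiv(1+x)\mathsf h-xB_+.$$
Dropping the last term in each expression can only increase the restricted volumes along the components of $B_+$ and $B_-$, respectively. Integrating gives
$$\frac{\operatorname{vol}(\mathsf h-xB_+)}{\mathsf h^n}\ge d_+(1-x)^n-d_-\quad(x\le1),\qquad\frac{\operatorname{vol}(\mathsf h-xB_-)}{\mathsf h^n}\ge d_+-d_-(1+x)^n.$$
If $d_-=0$, the first inequality suffices. Otherwise put $b=(d_-/d_+)^{1/n}$, so that $d_+=1/(1-b^n)$. Then
$$\begin{aligned}d_+S(B_+)+d_-S(B_-)&\ge d_+^2\int_b^1\big(x^n-b^n+b^{n-1}(1-x^n)\big)dx\\&=d_+^2\Big(\frac{(1-b^{n-1})(1-b^{n+1})}{N}+b^{n-1}(1-b)^2\Big).\end{aligned}$$
This is at least $1/N$, because $(1-b^{n-1})(1-b^{n+1})+b^{n-1}(1-b)^2=(1-b^n)^2$. ∎

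### 4.3. Proof of Theorem 1.2

**Step 1: reduction to a foliation.** Put $\mu=\mu_\Delta(E)=1/(lN)$. Suppose the bound fails. Choose a saturated $F$ of maximal orbifold slope among those of rank $1\le r\le n$. Then $F$ is orbifold semistable, so $\mu_{\min}(F)\ge\mu_\Delta(F)>0$.

If $n=1$, then $F$ has rank one and is a foliation. Suppose $n\geq2$. Subsheaves of $E/F$ of smaller rank have orbifold slope at most $\mu_\Delta(F)$, by maximality. Since $\mu_\Delta(F)>(1-n^{-2})\mu$, we also have
$$\mu_\Delta(E/F)=\mu+\frac rs\big(\mu-\mu_\Delta(F)\big)<\Big(1+\frac1n\Big)\mu<2\mu_\Delta(F).$$
By Lemma 2.1, $F$ is a foliation. So Section 3 applies.

**Step 2: using the threshold.** We claim that
$$l\deg_\Delta F\le tm+1-t\qquad(0<t\le\min\{\delta,1\}),\tag{4.1}$$
$$l\deg_\Delta F\le tm-(t-1)a\qquad(1\le t\le\delta).\tag{4.2}$$
By continuity, we may assume that $t<\delta$ is rational.

Let $d$ be a power of the product of a basis of $R_i$ compatible with $h$. Put $j=\deg d$, and choose the power so that $k=j/t$ is an integer. The threshold $\delta$ is the limit of the smallest log canonical thresholds of basis type divisors [BJ20, Xu25]. So $(X,\Delta+\frac1{kl}\operatorname{div}d)$ is log canonical for large $i$. Also $h(d)\le(m+o(1))j$.

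If $t\le1$, multiply $d$ by a general element of $R_{k-j}$ and apply Proposition 3.1 with $u=1$. This gives (4.1).

If $t>1$, some $u\in R_{j-k}$ has $h(u)\ge a(j-k)$. Otherwise, since $R_{j-k}$ generates its Veronese ring, subadditivity of $h$ would give $\operatorname{ess\,sup}\theta<a$. Proposition 3.1 now gives (4.2).

**Step 3: conclusion.** If $\delta\le1$, then (4.1) and $m\le r/N$ give
$$\mu_\Delta(F)/\mu\le1+(1-\delta)s/r\le c_n(\delta).$$
If $\delta>1$, there are three cases.

- *$\mathbb K=\mathbb K_0$.* Then $l\deg_\Delta F\le m\le(r-1)/n$. So $\mu_\Delta(F)/\mu\le N(r-1)/(nr)\le1-n^{-2}$.

- *$\mathbb K\ne\mathbb K_0$ and $s=1$.* Then $F=\ker(d\sigma/\sigma)$. This form has simple poles along the components $D$ of $\operatorname{div}\sigma$. It has no zeros, since its value on $\xi$ is a nonzero constant. The divisors $D$ are exactly the invariant ones. By Lemma 4.2,
$$\deg_\Delta(E/F)=\sum_DA_{X,\Delta}(D)\deg D\ge\frac\delta l\sum_DS(D)\deg D\ge\delta\mu.\tag{4.3}$$
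So $\mu_\Delta(F)/\mu\le1-(\delta-1)/n$.

- *$s\ge2$.* The inequality
$$tm-(t-1)a\le\frac rN\Big(1-\frac{t-1}n\Big)$$
holds at $t=1$ by Proposition 3.2, and at $t=1+1/n$ by Lemma 4.1. It is affine in $t$, so it holds in between. Apply (4.2) with $t=\min\{\delta,1+1/n\}$.

In every case $\mu_\Delta(F)\le c_n(\delta)\mu$, a contradiction.

**Step 4: sharpness.** Let $\Delta$ be a simple normal crossing boundary on $\mathbb P^n$ whose largest coefficient $c$ occurs on a hyperplane. Suppose that $L$ is $\ell$ times the hyperplane class. Then
$$\delta(\mathbb P^n,\Delta)=N(1-c)/\ell.$$
Indeed, $A_{\mathbb P^n,\Delta}\ge(1-c)A_{\mathbb P^n}$ and $\mathbb P^n$ is K-semistable, while the hyperplane gives equality.

For $\delta\le1$, take $\Delta=c\sum_{i=1}^n\{x_i=0\}$ with $0\le c<1$, and let $F$ be spanned by $\partial/\partial x_0$. Then $\delta=N(1-c)/(N-nc)$, and
$$\mu_\Delta(F)/\mu=N/(N-nc)=1+n(1-\delta).$$

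For $\delta\ge1$, take $\Delta=\frac12\{x_0=0\}+\epsilon D$. Here $D$ is general of large degree, and $\epsilon\le\frac12$ is chosen so that $\ell=N/(2\delta)$. For $F=\ker(dx_0/x_0)$ we get $\mu_\Delta(F)/\mu=1-(\delta-1)/n$. This settles the middle range.

For $\delta\ge1+1/n$ and $n\ge2$, take the product of such pairs on $\mathbb P^1$ and $\mathbb P^{n-1}$. The threshold of a product is the minimum of the thresholds [Zhu20], so it is $\delta$. The kernel of $E\to\mathrm{pr}_1^*T_{\mathbb P^1}$ has rank $n$ and orbifold degree $\frac{n-1}n\deg L$. Its slope is $(1-n^{-2})\mu$. For $n=1$, take $F=\mathcal O_X\xi$. ∎

## 5. Applications to the strictly semistable case

We use three further inputs.

- A K-semistable log Fano pair has a special degeneration to a K-polystable pair [LWX21], which is Kähler–Einstein [LXZ22]. Standard coefficients are preserved, since they are at least $\frac12$ and the limit is klt. The canonical extension of the limit is then polystable ([DGP24], [Dai26, Theorem A]).
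- On a K-semistable pair, a divisorial valuation with $A=S_L$ induces a special test configuration [BX19, Theorem 4.1].
- Reflexive differential forms have a functorial pullback under morphisms between varieties that admit klt boundaries. It agrees with the usual pullback over smooth loci [Keb13].

### 5.1. Proof of Theorem 1.3

By Theorem 1.2, both $F$ and $E/F$ are orbifold semistable of slope $\mu$. So $F$ is a foliation with algebraic leaves, by Lemmas 2.1 and 2.2.

**Step 1: the polystable case.** Assume that $\mathscr E$ is polystable. We prove two statements.

(a) There are homogeneous first integrals $\sigma_1,\dots,\sigma_s\in R$, of a common degree $k$, whose zero set in $Y$ has dimension $r$.

(b) Every leafwise closed section of $F^*$ on $Y$ is the leafwise differential of an element of $R$.

Averaging a projector over the Galois group gives an orbifold complement $F'$ to $F$. Along each component of $\Delta$, exactly one of the two summands is transverse. So $E=F\oplus F'$ as well. The sheaf $F'$ is also a foliation with algebraic leaves.

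Write $\xi=\xi_1+\xi_2$ accordingly. The field $\xi_1$ kills the first integrals of $F$, and it acts as $\xi$ on those of $F'$. Together these generate a subfield of finite index in $\mathbb C(Y)$. So $\exp(2\pi i\xi_1)$ has finite order. A multiple of $\xi_1$ therefore generates a $\mathbb C^*$-action, which preserves both $F$ and $F'$.

Let $y\in Y\setminus\{0\}$ lie over a fixed point of $X$. Choose $u\in R_1$ with $u(y)\ne0$ and $\xi_1u=cu$. The action generated by a multiple of $\xi_1-c\xi$ fixes $y$. Pull back the reflexive form $du\circ\mathrm{pr}_F$ along the constant orbit of $y$. By functoriality, its contraction with $\xi_1-c\xi$ vanishes at $y$. This contraction is $c(1-c)u$, so $c\in\{0,1\}$.

It follows that $\xi_1$ and $\xi_2$ have nonnegative weights on $R$. Put $R'=\ker\xi_1$ and $R''=\ker\xi_2$. The fixed locus of $X$ is $\operatorname{Proj}R'\sqcup\operatorname{Proj}R''$. By taking limits of orbits, we see that the zero set of $R'_+$ in $X$ is $\operatorname{Proj}R''$. In particular, $R$ is finite over $R'\otimes R''$.

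The $\xi_1$-action extends to $t=0$, where it factors through $\operatorname{Spec}R'$. By functoriality, each reflexive $1$-form of $\xi_1$-weight zero therefore lies generically in the span $\mathcal G$ of $dR'$. Hence
$$\mathcal G=(\mathcal G\cap F^*)\oplus(\mathcal G\cap F'^*).$$
Let $p\le s$ be the rank of the second summand.

Cover $X\setminus\operatorname{Proj}R''$ by sets $\{u_i\ne0\}$ with $u_i\in R'_1$. The forms $(du_i\circ\mathrm{pr}_F)/u_i$ kill $\xi$, so they descend to these sets. Subtract their coboundary from the cocycle $d\log(u_i/u_j)$. This represents $c_1(\mathcal O(1))$ by a cocycle with values in $\mathcal G\cap F'^*\cap\xi^\perp$, which has rank $p-1$. So its $p$-th power vanishes.

Pulling back to a resolution of $\operatorname{Proj}R'$ gives $\operatorname{rk}\mathcal G=\dim R'\le p$. Thus $\mathcal G\cap F^*=0$, the elements of $R'$ are first integrals of $F$, and $\dim R'\le s$. Symmetrically, $\dim R''\le r$. Both are equalities, by finiteness. A homogeneous system of parameters of $R'$ now proves (a).

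For (b), decompose a closed section by $\xi_1$-weight. The components of nonzero weight are exact by Cartan's formula. The component of weight zero lies in $\mathcal G\cap F^*=0$.

**Step 2: statement (a) holds in general.** Take the special degeneration to a K-polystable pair, with parameter $t$ and central cone $Y_0$. Extend $F$ to a saturated relative foliation $\mathcal F$. Let $F_0$ be the saturation of its restriction to $Y_0$.

Saturation does not lower the degree, and invariant divisors specialize to invariant divisors. So $\mu_\Delta(F_0)\ge\mu$. Equality holds by semistability. Hence $\mathcal F|_{Y_0}=F_0$ in codimension one, and Step 1 applies to $F_0$.

Lift a homogeneous regular first integral of $F_0$ to a function $\tilde\sigma$ on the family. Then $d_{\mathcal F}\tilde\sigma=t^i\alpha$ with $i\ge1$, and $\alpha|_{Y_0}$ is closed. By (b), we can change $\tilde\sigma$ by a multiple of $t^i$ so as to increase $i$. In a fixed degree, $d_{\mathcal F}$ is a map of finite $\mathbb C[t]$-modules. So Artin–Rees gives a lift with $d_{\mathcal F}\tilde\sigma=0$.

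Lift all the $\sigma_i$ in this way. Semicontinuity of fibre dimension proves (a) for $F$.

**Step 3: a valuation computing the threshold.** Complete $\sigma=(\sigma_1,\dots,\sigma_s)$ by general $y_1,\dots,y_r\in R_1$ to a finite map $\pi:Y\to\mathbb C^s\times\mathbb C^r$, of degree $e$. The map $\sigma$ is equidimensional. So the divisor of $d\sigma_1\wedge\dots\wedge d\sigma_s$ is
$$\Lambda_0=\sum_P\big(\sigma^*P-(\sigma^*P)_{\rm red}\big),$$
where $P$ runs over the prime divisors of $\mathbb C^s$. We have
$$\deg(\Lambda_0+\Delta^{\rm inv})=sk-\deg_\Delta(E/F)=sk-s\mu.$$

Write $(d\sigma\wedge dy)^l=\mathcal J\Omega$, so that $\operatorname{div}\mathcal J=l(\operatorname{Ram}_\pi+\Delta_Y)$. The norm of $\mathcal J$ factors as $g_1(\sigma)g_2(\sigma,y)$. Here $g_1$ defines $l\pi_*(\Lambda_0+\Delta^{\rm inv})$ and has weighted degree $el(sk-s\mu)$, and $g_2$ is a polynomial.

Let $w_0$ be the monomial valuation with $w_0(\sigma_i)=k$ and $w_0(y_j)=0$. Its extensions $w$ to $\mathbb C(Y)$ are $\mathbb C^*$-invariant, and they come from divisorial valuations on $X$. Let $c_w$ be the local degree of $w$ divided by $e$, so that $\sum c_w=1$. The ramification formula reads $A_{X,\Delta}(w)=sk-w(\mathcal J)/l$. Hence
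$$\sum c_wA_{X,\Delta}(w)=s\mu-\frac{w_0(g_2)}{el}.\tag{5.1}$$

Choose a free graded $\mathbb C[\sigma,y]$-submodule of $R$ of rank $e$. On it, $\min_ww$ differs by a bounded amount from the minimum of $w_0$ on the coefficients. So $S_L(\min_ww)=s/(lN)=s\mu$. K-semistability and (5.1) now force
$$w_0(g_2)=0,\qquad A_{X,\Delta}(w)=S_L(w)=s\mu\quad\text{for every }w.$$

There is only one extension $w$. Indeed, suppose that $w(u)>w'(u)$ for some homogeneous $u\in R$. For small $\epsilon$, the values of $w$ on $u^iR_{\lfloor\epsilon i\rfloor}$ exceed those of $w'$ by a fixed multiple of $i$. These subspaces have positive asymptotic density. So $S_L(w)>S_L(\min_ww)$, a contradiction.

**Step 4: the product structure.** The valuation $w$ induces a special degeneration $\mathcal Y\to\mathbb A^1$ of $Y$ to the normal cone $Y_1=\operatorname{Spec}\operatorname{gr}_wR$. Since $w$ is the only extension of $w_0$, the map $\pi$ degenerates to a finite map $\pi_1:Y_1\to\mathbb C^s\times\mathbb C^r$.

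The ramification divisor of $\pi_1$ is the limit of $\operatorname{Ram}_\pi$. The limit of $\operatorname{Ram}_\pi-\Lambda_0$ lies over $\{g_2(0,y)=0\}$. So $\pi_1$ is étale over the product $\{g_1\ne0\}\times\{g_2(0,y)\ne0\}$. Apply Goursat's lemma to the corresponding subgroup of the product of the two fundamental groups. It gives
$$Y_1=(Z_1\times Z_2)/\mathsf\Gamma,$$
where $Z_1$ and $Z_2$ are normal finite covers of $\mathbb C^s$ and $\mathbb C^r$, and the finite group $\mathsf\Gamma$ acts faithfully on each. The torus actions lift after a finite cover of the torus.

The variety $Z=Z_1/\mathsf\Gamma$ is the normalization of $\mathbb C^s$ in $Y_1$. Its ring is $\bigoplus_j\{u\in R_j:w(u)\ge j\}$, which is also the normalization of $\mathbb C[\sigma]$ in $R$. So $\mathcal Y$ maps to $Z$.

Let $P\subset Z$ be a homogeneous prime divisor, over which $Z_1\to Z$ has ramification index $e_P$. Its pullback to $Y_1$ is $e_P$ times a prime divisor. The part of $\operatorname{Ram}_{\pi_1}$ that does not dominate $\mathbb C^s$ is the limit of $\Lambda_0$. By the formula for $\Lambda_0$, reduced preimages of divisors therefore specialize to reduced preimages. So the pullback of $P$ to $Y$ is also $e_P$ times a prime divisor.

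By Abhyankar's lemma, the normalization $\widetilde{\mathcal Y}$ of $\mathcal Y\times_ZZ_1$ is quasi-étale over $\mathcal Y$. With its boundary and central fibre, it is thus a plt pair. So its central fibre is normal and equals $Z_1\times Z_2$.

The ring of the general fibre $\widetilde Y$ has a filtration with associated graded ring $\mathcal O(Z_1)\otimes\mathcal O(Z_2)$. It is therefore free over $\mathcal O(Z_1)$, with fibre $Z_2$ over the vertex. Every other fibre degenerates to $Z_2$ under the $\mathbb C^*$-action, so it is normal and irreducible. ∎

### 5.2. Proof of Corollary 1.4

Suppose that $L\sim_{\mathbb Q}NA_{X,\Delta}(D)D$, and let $\sigma\in R$ define a multiple of $D$. The first equality in (4.3) shows that $\ker(d\sigma/\sigma)$ has slope $\mu$. So $\mathscr E$ is not stable.

Conversely, suppose that $\mathscr E$ is not stable, and apply Theorem 1.3. A smooth variety of Fano type is simply connected. So $\widetilde Y$ is the cone over $X$ for a root of $\mathcal O(1)$.

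The fibre $f^{-1}(0)$ has positive dimension, so it contains smooth points of $\widetilde Y$. By flatness, $Z_1$ is smooth at its vertex. Hence $Z_1=\mathbb C^s$, with homogeneous coordinates $x_i$. Each $x_i$ defines a prime divisor $D_i\subset X$ proportional to $L$.

The fibres of $f$ are integral, so $\Delta^{\rm inv}$ is pulled back from a homogeneous divisor on $\mathbb C^s$. This divisor has simple normal crossings, because $f$ is smooth at a general point of $f^{-1}(0)$. We may therefore assume that it is supported on the coordinate hyperplanes. The form $dx_1\wedge\dots\wedge dx_s$ has no divisorial zeros, so
$$s\mu=\deg_\Delta(E/F)=\sum_{i=1}^sA_{X,\Delta}(D_i)\deg D_i.$$
By (4.3), each term is at least $\mu$. So each term equals $\mu$, which means that $L\sim_{\mathbb Q}NA_{X,\Delta}(D_i)D_i$.

If $\Delta=0$, then $-K_X\sim(n+1)D_1$. The Kobayashi–Ochiai theorem [KO73] gives $X\cong\mathbb P^n$. ∎
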